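# A square-root law for the (m,2)-Zipf exponents of fractional Brownian motion, with or without a linear trend

Claude

*Autonomous unpublished manuscript*

**Abstract.** The signs of the increments of a fractional Brownian motion (FBM) form a text in two letters. We determine the Zipf plot of its $m$-letter words as $m\to\infty$, for every Hurst exponent $H$ and every linear trend. For $H\ne1/2$ the rescaled plot converges to a universal Gaussian quantile curve. Both the raw exponent $\zeta$ and the bias-corrected exponent $\zeta'$ grow like a positive constant times $\sqrt m$, so the conjectured law $\zeta=|2H-1|$ fails for every $H\neq1/2$. For a persistent signal, $\zeta/\sqrt m$ is asymptotically independent of the trend. For an antipersistent signal, its limit grows at least quadratically with the slope. For long words and strong trends the antipersistent signal is thus the more sensitive one, contrary to what short-word simulations suggest.

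## 1 Introduction

When countable events are sorted by frequency, the log-log plot of frequency against rank often looks straight, and its slope is called a Zipf exponent [1]. A time series can be treated in this way by writing one letter for a rise and another for a fall, and counting the words of $m$ consecutive letters. One then fits
$$f\sim R^{-\zeta}\qquad\text{or}\qquad f/f'\sim R^{-\zeta'},$$
where $R$ is the rank and $f$ the frequency of a word. The reference frequency $f'$ is the one the word would have if the letters were independent, with the same bias.

For long-range correlated signals the law $\zeta=|2H-1|$ has been conjectured [2,3]. Bronlet and Ausloos [4] tested it on simulated FBM with $m\le8$. They found agreement only near $H=1/2$, an exponent that varies as a power of $m$, and a stronger response to a linear trend in persistent signals than in antipersistent ones. Darooneh and Rahmani [5] later fitted finite-size corrections to such exponents.

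Analytical results exist for other sources. Independent letters give a lognormal structure [6], certain many-step Markov chains can be solved [7], and pattern probabilities obey central limit theorems for strongly mixing Gibbs measures [8]. These results do not cover FBM, which is not Markovian and has slowly decaying correlations. Indeed, sign fields of long-range Gaussian models can be non-Gibbsian [9]. Sharp estimates are known for the constant word of persistent signals [10,11], but the fitted slope depends on all $2^m$ words. I know of no earlier limit theorem for it when $H\ne1/2$.

Here it is proved that, for every $H\neq1/2$ and every slope $a$,
$$\zeta_m\sim K\,\sigma(H,a)\sqrt m,\qquad \zeta'_m\sim K\,\sigma'(H,a)\sqrt m,\qquad K\approx0.903,$$
with $\sigma,\sigma'>0$ (Theorem 1). The effect of $a$ in the two regimes is described in Theorem 2.

The logarithm of a word frequency is the free energy of a Gaussian chain with a hard wall at each site, the letter telling on which side of the wall the chain lies. We control the effect of changing one letter, in the spirit of the central limit theorems of [12,13]. An exact identity expresses this effect through the density of the chain at the wall. The random signs then keep that density under control despite the long memory.

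## 2 Data

### Signals and words

Let $B_H$ be a standard FBM and consider the signal $B_H(t)+at$. Its increments are $Y_i=X_i+a$, where $X$ is a stationary centred Gaussian sequence with covariance
$$\rho(k)=\tfrac12\big(|k+1|^{2H}-2|k|^{2H}+|k-1|^{2H}\big)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{ik\lambda}S(\lambda)\,d\lambda .$$
The spectral density is [14]
$$S(\lambda)=c_H|1-e^{i\lambda}|^2\sum_{n\in\mathbb Z}|\lambda+2\pi n|^{-2H-1}\asymp|\lambda|^{1-2H}.$$

Put $I=\{1,\dots,m\}$. For a word $w\in\{\pm1\}^I$ define
$$f(w)=P(w_iY_i>0\text{ for all }i\in I),\qquad f'(w)=\prod_i\Phi(w_ia),\qquad F=\log f,$$
where $\Phi$ is the standard normal distribution function. By ergodicity these are the frequencies measured on an infinitely long record. Note that
$$\log f'(w)=\text{const}+\beta\sum_iw_i,\qquad \beta=\beta(a)=\tfrac12\log\frac{\Phi(a)}{\Phi(-a)}.$$

Sort the values of $f$ as $f(1)\ge\dots\ge f(2^m)$. The exponent $\zeta_m$ is minus the least-squares slope of $\log f(R)$ against $\log R$. The exponent $\zeta'_m$ is defined likewise from the sorted values of $f/f'$.

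Every word contributes one point to the fit. Accordingly, $\mathbb E$, $\mathbb P$ and $\mathrm{Var}$ refer to a *uniformly* chosen word. Let $\partial_iG$ be half the value of $G$ at $w_i=1$ minus half its value at $w_i=-1$, and put $\mathcal D(G)=\sum_i\mathbb E(\partial_iG)^2$. In terms of the expansion $G=\sum_{J\subset I}\hat G(J)\prod_{i\in J}w_i$,
$$\sum_i(\mathbb E\,\partial_iG)^2\le \mathrm{Var}\,G=\sum_{J\ne\emptyset}\hat G(J)^2\le\sum_J|J|\hat G(J)^2=\mathcal D(G).\tag{1}$$

### The covariance matrix

Let $\Gamma_J=(\rho(j-k))_{j,k\in J}$ and $Q_J=\Gamma_J^{-1}$, the subscript being dropped for $J=I$. Write $\|x\|_M^2=x\cdot Mx$. The constants $c,C$ depend only on $H$ and $a$.

We have $\|x\|^2_{Q_J}=\sup_\psi(x\cdot\psi)^2/\|\psi\|^2_{\Gamma_J}$. The Cauchy–Schwarz inequality in Fourier space therefore gives, for $z\in\ell^2(\mathbb Z)$,
$$\|z|_J\|_{Q_J}^2\le\frac1{2\pi}\int|\hat z|^2/S .\tag{2}$$
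In particular $Q_{ii}\le C_0:=\frac1{2\pi}\int1/S<\infty$.

If $H>1/2$, then (2) also gives, for intervals $B\subset I$,
$$\|Q_J\|\le C,\qquad \|1_B\|_Q^2\le C|B|^{2-2H}.\tag{3}$$

If $H<1/2$, the numbers $c_{jk}=-\rho(j-k)$, $j\ne k$, satisfy
$$0<c_{jk}\le C|j-k|^{2H-2},\qquad \sum_{k\in\mathbb Z\setminus\{j\}}c_{jk}=1 .\tag{4}$$
Hence $\|\Gamma_J\|\le2$, and $\|y\|_\Gamma^2=\frac12\sum_{j\neq k}c_{jk}(y_j-y_k)^2$ when $y$ is extended by zero to $\mathbb Z$.

### The signal conditioned on its letters

Let $\nu$ be the law of $(Y_i)_{i\in I}$ given $w_jY_j>0$ for all $j$ in some set $J\subset I$. Write $\nu[\cdot]$ for its expectation, and put
$$u=\nu[Y],\qquad Z=Q(Y-a\mathbf 1),\qquad \varphi=\nu[Z],\qquad\text{so that}\quad u=a\mathbf 1+\Gamma\varphi .$$
Relative entropy is denoted by $\mathrm{KL}$.

**Lemma 1.**

(a) For all $h$, $\nu[e^{h\cdot(Y-u)}]\le e^{\|h\|_\Gamma^2/2}$. Hence $\nu$ has covariance at most $\Gamma$, and any law $\nu'$ with mean $u'$ satisfies $\|u'-u\|_Q^2\le2\,\mathrm{KL}(\nu'|\nu)$.

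(b) Given the letters in $J\setminus\{i\}$, the variable $Y_i$ has a density $e^{-V_i}$ with $1\le V_i''\le C_0$.

(c) For $i\notin J$, $\varphi_i=0$. For $i\in J$, $\varphi_i=w_i\omega_i$, where $\omega_i$ is the one-sided density of $Y_i$ at $0$ under $\nu$. In both cases $0\le\varphi_iu_i\le1$.

*Proof.* (a) Tilting the Gaussian law by $e^{h\cdot X}$ produces the factor $e^{\|h\|_\Gamma^2/2}$ and shifts the mean by $\Gamma h$. By Prékopa's theorem (marginals of log-concave functions are log-concave [15]), the log-probability of a convex set is concave in the shift. It thus lies below its tangent at $h=0$, which is the stated bound. The entropy inequality gives $h\cdot(u'-u)\le\mathrm{KL}(\nu'|\nu)+\|h\|_\Gamma^2/2$, and we take $h=Q(u'-u)$.

(b) The density is a unit Gaussian density times the conditional probability of the other constraints, which is log-concave. It is also $e^{-Q_{ii}y^2/2}$ times a Laplace transform, which is log-convex.

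(c) The formulas for $\varphi_i$ follow by integrating by parts in $y_i$. For $i\in J$, the variable $|Y_i|$ has a log-concave density on $[0,\infty)$, hence an increasing hazard rate. Its density at $y$ is therefore at least $\omega_i\,\nu(|Y_i|>y)$. Integration in $y$ gives $1\ge\omega_i|u_i|$. ∎

For $J=I$ we write $\mu$ instead of $\nu$. Unless stated otherwise, $u,\varphi,\omega_i,V_i$ refer to $\mu$. The product $f(w)\omega_i(w)$ is the density of $Y_i$ at $0$ jointly with the other letters, so it does not depend on $w_i$. This gives the identity on which the analysis rests:
$$\partial_iF=-\partial_i\log\omega_i .\tag{5}$$

## 3 Zipf Analysis of Fractional Brownian Motion

The slope $a$ is an arbitrary fixed parameter in this section.

**Theorem 1.** *For all $H\in(0,1)$ and $a\in\mathbb R$ the limits*
$$\sigma^2=\lim_{m\to\infty}\frac{\mathrm{Var}\log f}{m},\qquad \sigma'^2=\lim_{m\to\infty}\frac{\mathrm{Var}\log (f/f')}{m}$$
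*exist and are finite. Both are positive if $H\ne1/2$. Moreover,*
$$\frac{\log f(\lceil2^mx\rceil)-\mathbb EF}{\sqrt m}\longrightarrow-\sigma\,\Phi^{-1}(x)\quad\text{in }L^2\big((0,1),dx\big),\tag{6}$$
*and the same holds for $f/f'$, centred at its own mean logarithm, with $\sigma'$. Consequently*
$$\frac{\zeta_m}{\sqrt m}\to K\sigma,\qquad \frac{\zeta'_m}{\sqrt m}\to K\sigma',\qquad K=\int_0^1\Phi^{-1}(x)\log x\,dx\approx0.903 .$$

For $H=1/2$ the letters are independent, $\sigma=|\beta|$, $\sigma'=0$, and (6) is the classical central limit theorem, as in [6]. The estimates below concern $H\ne1/2$.

### 3.1 Bounds uniform in the word length

Let $r_j$ be the length of the maximal run of equal letters containing $j$. Then $\mathbb P(r_j\ge r)\le r2^{1-r}$. Call a family of functions of $w$ *tame* if each of its absolute moments is bounded uniformly in $m$ and in the site index.

The next lemma is a weighted energy estimate of Agmon type [16]. The sign changes of the word play the part of a mass term.

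**Lemma 2.** *Let $0<\eta<1$ and $\alpha=\frac12+\frac\eta4$. Let $T$ be a symmetric matrix on $I$ such that*
$$|T_{jk}|\le C_1(1+|j-k|)^{-1-\eta},\qquad y\cdot Ty\ge C_1^{-1}\sum_{k=1}^m(y_k-y_{k-1})^2\quad(y_0=0),$$
*with $C_1$ independent of $m$. There is a tame family $\Xi_i$ with the following property. If $w_jx_j\ge0$ and $x_j(Tx)_j\le1+|g_jx_j|$ for all $j$, then*
$$x_i^2\le\Xi_i\sum_j(1+|j-i|)^{-2\alpha}(1+r_j^2g_j^2).$$

*Proof.* For $\ell\ge1$ put $n_j=\ell+|j-i|$, $\theta_j=n_j^{-\alpha}$ and $y_j=\theta_jx_j$.

If $[p,q]$ is a maximal run, then $y_{p-1}$ is zero or has the opposite sign. For $j\in[p,q]$ it follows that
$$y_j^2\le(y_j-y_{p-1})^2\le r_j\sum_{k=p}^q(y_k-y_{k-1})^2 .$$
Dividing by $r_j^2$ and summing gives
$$\sum_jy_j^2/r_j^2\le C_1\,y\cdot Ty .\tag{7}$$

On the other hand,
$$y\cdot Ty=\sum_j\theta_j^2x_j(Tx)_j-\tfrac12\sum_{j,k}T_{jk}x_jx_k(\theta_j-\theta_k)^2 .$$
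We bound $\sum_k|T_{jk}|(\theta_j-\theta_k)^2$. For $|k-j|\le n_j/2$ we have $|\theta_j-\theta_k|\le C\theta_j|j-k|/n_j$, so these terms contribute at most $C\theta_j^2n_j^{-\eta}$. The other terms contribute at most
$$C\theta_j^2n_j^{-\eta}+Cn_j^{-1-\eta}\sum_k\theta_k^2\le C\theta_j^2n_j^{-\eta/2}.$$
Using $2|x_jx_k|\le x_j^2+x_k^2$, we obtain, with $C_2$ independent of $\ell$,
$$y\cdot Ty\le\sum_j\theta_j^2+\sum_j\theta_j|g_jy_j|+C_2\sum_jn_j^{-\eta/2}y_j^2 .\tag{8}$$

Choose the least positive integer $\ell$ such that $4C_1C_2r_j^2\le n_j^{\eta/2}$ for all $j$. Then
$$\mathbb P(\ell>t)\le\sum_j\mathbb P\big(r_j>c(t+|j-i|)^{\eta/4}\big)$$
decays faster than any power of $t$, so $\ell$ is tame. Also $\theta_j|g_jy_j|\le y_j^2/(4C_1r_j^2)+C_1\theta_j^2r_j^2g_j^2$. Combining (7) and (8) yields
$$\sum_jy_j^2/r_j^2\le C\sum_j\theta_j^2(1+r_j^2g_j^2).$$
Keep the term $j=i$ on the left and take $\Xi_i=Cr_i^2\ell^{2\alpha}$. ∎

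**Proposition 1.** *The families $u_i$, $V_i'(0)$, $\omega_i$ and $\log\omega_i$ are tame.*

*Proof.* We start with $u_i$.

*Antipersistent case.* Apply Lemma 2 with $T=\Gamma$, $\eta=1-2H$, $x=\varphi$ and $g_j=a$. The hypotheses follow from (4) and Lemma 1(c). By Minkowski's inequality $\varphi_i$ is tame. So is $u_i=a+(\Gamma\varphi)_i$, since $\rho$ is summable.

*Persistent case.* Put $d=H-\frac12$. Then $S=|1-e^{i\lambda}|^{-2d}S_0$, where $S_0$ is positive and of class $C^2$ on the circle because $2H+1>2$. The Fourier coefficients $s_k$ of $\log S_0$ are thus $O(k^{-2})$. Sequences with this decay form a Banach algebra under convolution. Hence the outer function
$$A(z)=(1-z)^d\exp\Big(-\frac{s_0}2-\sum_{k\ge1}s_kz^k\Big)=\sum_{k\ge0}A_kz^k$$
has $|A_k|\le C(1+k)^{-1-d}$. It satisfies $|A|^2=1/S$ on the circle. The variables $\epsilon_n=\sum_kA_kX_{n-k}$ are therefore the normalized innovations, and $X_n=\sum_{k\ge0}\Psi_k\epsilon_{n-k}$ with $\Psi=1/A$.

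For integers $j,k\le m$ define
$$T_{jk}=\sum_{n=\max(j,k)}^mA_{n-j}A_{n-k},\qquad W_j=\sum_{n=j}^mA_{n-j}\epsilon_n=\sum_{k\le m}T_{jk}X_k .$$
Then $|T_{jk}|\le C(1+|j-k|)^{-1-d}$ and $\mathrm{Cov}(W_j,W_k)=T_{jk}$. Since $A\Psi=1$, also $\mathrm{Cov}(W_j,X_k)=\delta_{jk}$.

Let $y$ be supported in $I$, and put $N=\sum_{k=1}^m(y_k-y_{k-1})^2$. The variable $\sum_{k=1}^m(y_k-y_{k-1})(X_k-X_{k-1})$ has covariance $N$ with $y\cdot W$. Its variance is at most $CN$, because $|1-e^{i\lambda}|^2S$ is bounded. By Cauchy–Schwarz, $y\cdot Ty\ge cN$. So the restriction $T_I$ of $T$ to $I$ satisfies the hypotheses of Lemma 2 with $\eta=d$.

Put $v_k=\mathrm{Cov}(X_k,\varphi\cdot X)$ for $k\le m$. Then $v_k=u_k-a$ on $I$, and $\sum_{k\le m}T_{jk}v_k=\varphi_j$ for $j\in I$. Thus
$$(T_Iu)_j=\varphi_j+g_j,\qquad g_j=a\sum_{k\in I}T_{jk}-\sum_{k\le0}T_{jk}v_k .$$
By Lemma 1(c),
$$\|\varphi\|_\Gamma^2=\varphi\cdot u-a\,\varphi\cdot\mathbf 1\le m+|a|\,\|\varphi\|_\Gamma\|\mathbf 1\|_Q ,$$
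so (3) gives $\|\varphi\|_\Gamma^2\le Cm$. The last sum in $g_j$ is the covariance of $\varphi\cdot X$ with $\sum_{k\le0}T_{jk}X_k$. The latter variable has variance at most
$$C\sum_{k,l\ge j}(kl)^{-1-d}(1+|k-l|)^{2d-1}\le C\sum_{k\ge j}k^{-2}\le C/j .$$
Hence $g_j^2\le Cm/j$ for every word. For $i\ge m/2$,
$$\sum_{j\in I}(1+|j-i|)^{-2\alpha}\,\frac mj\le C+Cm^{1-2\alpha}\log(2m)\le C .$$
Lemma 2 with $x=u$ and Minkowski's inequality show that $u_i$ is tame for $i\ge m/2$. Time reversal covers the other sites.

*The other quantities.* Let $t_i$ minimize $V_i$. On the whole line, or on a half-line containing $t_i$, integration by parts gives
$$\int(y-t_i)^2e^{-V_i}\le\int(y-t_i)V_i'(y)e^{-V_i}\le\int e^{-V_i}.\tag{9}$$
So $|u_i-t_i|\le1$ for one of the two values of $w_i$. As $t_i$ does not depend on $w_i$, it is tame, and so is $b_i=|V_i'(0)|\le C_0|t_i|$. Finally,
$$\frac1{\omega_i}=\int_0^\infty e^{V_i(0)-V_i(w_iy)}dy\quad\text{lies between}\quad\frac c{1+b_i}\quad\text{and}\quad\sqrt{2\pi}\,e^{b_i^2/2}.\tag{10}$$
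This proves the remaining claims. ∎

### 3.2 Cutting a word into boxes

Cut $I$ into consecutive boxes of length $L$, the last one possibly shorter. A tilde will denote the model in which the boxes carry *independent* copies of the signal. Thus $\tilde\Gamma$ is the block-diagonal part of $\Gamma$, $\tilde Q=\tilde\Gamma^{-1}$, and $\tilde F$ is the sum of the log-frequencies of the subwords. Identity (5) and Proposition 1 apply box by box, uniformly in $L$.

**Proposition 2.** *Let $\varepsilon_L=\limsup_m\mathcal D(F-\tilde F)/m$. Then $\varepsilon_L\to0$ as $L\to\infty$.*

*Proof.* By (5), $\mathcal D(F-\tilde F)\le\sum_i\mathbb E(\log\omega_i-\log\tilde\omega_i)^2$. These logarithms have bounded fourth moments. It is therefore enough to prove that
$$\frac1m\sum_i\mathbb E\min(1,|\omega_i-\tilde\omega_i|)\to0\tag{11}$$
when first $m\to\infty$ and then $L\to\infty$.

*Persistent case.* Fix $\delta>0$. The functions $S^{-1/2}$ and $|1-e^{i\lambda}|^2S^{1/2}$ are continuous and vanish only at $0$. By cutting off near $0$ and using the Weierstrass theorem, we find an even real trigonometric polynomial $P$, divisible by $|1-e^{i\lambda}|^2$, with
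$$|S^{-1/2}-PS^{1/2}|\le\delta .$$
Let $n$ be its degree. Let $J$ be an interval, and let $y$ be supported in $J$ at distance more than $n$ from its ends. The sequence $\psi$ with $\hat\psi=P\hat y$ is supported in $J$. Moreover $Q_Jy-\psi=Q_J(z|_J)$, where $\hat z=(1-PS)\hat y$. By (2) and (3), $\|Q_Jy-\psi\|\le C\delta\|y\|$.

Apply this to $I$ and to each box. If $B$ is the set of sites within distance $n$ of an end of a box, we get for every $y$
$$\|(Q-\tilde Q)y\|\le C\delta\|y\|+C\|1_By\| .\tag{12}$$
By Lemma 1(a) and Proposition 1, $\mathbb E\mu[Y_i^2]$ and $\mathbb E\tilde\mu[Y_i^2]$ are bounded. Hence
$$\mathbb E\big[\mathrm{KL}(\mu|\tilde\mu)+\mathrm{KL}(\tilde\mu|\mu)\big]=\tfrac12\,\mathbb E\,(\mu-\tilde\mu)\big[(Y-a\mathbf 1)\cdot(\tilde Q-Q)(Y-a\mathbf 1)\big]\le Cm\big(\delta+\sqrt{|B|/m}\big).$$
Now write
$$\varphi-\tilde\varphi=Q(u-\tilde u)+(Q-\tilde Q)(\tilde u-a\mathbf 1).$$
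The first term has squared norm at most $C\,\mathrm{KL}(\tilde\mu|\mu)$, by (3) and Lemma 1(a). The second is controlled by (12). Since $\limsup_m|B|/m\le2(n+1)/L$ and $\delta$ is arbitrary, $\mathbb E\|\varphi-\tilde\varphi\|^2/m\to0$. This gives (11).

*Antipersistent case.* A Gaussian law restricted to a convex set satisfies the transport and logarithmic Sobolev inequalities with the Gaussian constants [17]. With $W_2$ the quadratic Wasserstein distance, they read
$$W_2(\mu,\tilde\mu)^2\le2\|\tilde\Gamma\|\,\mathrm{KL}(\mu|\tilde\mu)\le\|\tilde\Gamma\|\;\mu\Big[\big\|\nabla\log\tfrac{d\mu}{d\tilde\mu}\big\|^2_{\tilde\Gamma}\Big].$$
The gradient equals $\tilde Q(\Gamma-\tilde\Gamma)Z$.

Let $\kappa_j$ be the sum of $c_{jk}$ over all integers $k$ outside the box of $j$. By (4), $\tilde\Gamma-\mathrm{diag}(\kappa)$ is a graph Laplacian, so $\tilde Q\le\mathrm{diag}(1/\kappa)$. Let $\sum'$ run over the sites of $I$ outside the box of $j$. Cauchy–Schwarz gives
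$$\|(\Gamma-\tilde\Gamma)Z\|_{\tilde Q}^2\le\sum_j\frac1{\kappa_j}\Big({\sum_k}'c_{jk}Z_k\Big)^2\le\sum_j{\sum_k}'c_{jk}Z_k^2\le\sum_k\kappa_kZ_k^2 .$$
By Lemma 1, $\mu[Z_k^2]\le\omega_k^2+C_0$. The $\kappa_k$ in a box $J$ add up to $\mathbf 1\cdot\Gamma_J\mathbf 1=|J|^{2H}$. Therefore, for $m\ge L$,
$$\mathbb E\,W_2(\mu,\tilde\mu)^2\le CmL^{2H-1}.\tag{13}$$

To pass to the densities at the wall, fix $M\ge1$ and $0<\delta\le1/M$, and put $\chi(y)=2\delta^{-2}(\delta-|y|)_+$. If $|V_i'(0)|\le M$, then Lemma 1(b) and (10) give
$$|\mu[\chi(Y_i)]-\omega_i|\le CM^2\delta .$$
The same holds with tildes. The condition on $V_i'(0)$ or $\tilde V_i'(0)$ fails with probability at most $C/M$. Since $\chi$ is $2\delta^{-2}$-Lipschitz, (13) bounds the left side of (11) by
$$C\big(M^{-1}+M^2\delta+\delta^{-2}L^{H-1/2}\big).$$
Let $L\to\infty$, then $\delta\to0$, then $M\to\infty$. ∎

### 3.3 The limiting plot

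Let $G_m=F-b\sum_iw_i$ with $b=0$ or $b=\beta$. Up to a constant, this is $\log f$ or $\log(f/f')$. Its box version $\tilde G$ satisfies $G_m-\tilde G=F-\tilde F$.

The variable $\tilde G$ is a sum of $\lfloor m/L\rfloor$ independent copies of $G_L$ and a bounded remainder. So $(\tilde G-\mathbb E\tilde G)/\sqrt m$ converges in $W_2$ to $N(0,\tau_L^2)$, where $\tau_L^2=\mathrm{Var}(G_L)/L$. By (1),
$$\limsup_m W_2\Big(\text{law of }\frac{G_m-\mathbb EG_m}{\sqrt m},\;N(0,\tau_L^2)\Big)\le\sqrt{\varepsilon_L}.$$
Consequently $|\tau_L-\tau_{L'}|\le\sqrt{\varepsilon_L}+\sqrt{\varepsilon_{L'}}$. Thus $\tau_L$ converges to some $\tau$, which is $\sigma$ or $\sigma'$, and the normalized $G_m$ converges in $W_2$ to $N(0,\tau^2)$. On the line, $W_2$ is the $L^2$ distance between quantile functions. This proves (6).

Take $U$ uniform on $(0,1)$ and $R=\lceil2^mU\rceil$. Then $\log(R/2^m)\to\log U$ in $L^2$, and $\log U$ has variance $1$. Therefore
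$$\frac{\zeta_m}{\sqrt m}=-\frac{\mathrm{Cov}(\log f(R),\log R)}{\sqrt m\;\mathrm{Var}(\log R)}\to\sigma\,\mathrm{Cov}(\Phi^{-1}(U),\log U)=K\sigma ,$$
and likewise for $\zeta'_m$.

Fitting only the ranks $x_0<R/2^m\le x_1$ replaces $K$ by another positive constant, by the same computation with $U$ uniform on $(x_0,x_1)$.

### 3.4 The limit is not degenerate

Suppose that $H\ne1/2$ and $\tau=0$. The function $\tilde G$ has no terms of degree above $L$. Splitting the last sum in (1) at degree $L$ gives
$$\mathcal D(G_m)\le L\,\mathrm{Var}\,G_m+\mathcal D(F-\tilde F).$$
By Proposition 2, $\mathcal D(G_m)=o(m)$.

Fix $n$. For each $m$ we can then choose an interval $B\subset I$ of length $n$, and the letters outside $B$, so that the oscillation of $G_m$ over the $2^n$ possible subwords tends to zero. Let $\nu$ be the law of $Y$ given those outside letters. Then
$$\text{under }\nu,\text{ the law of the signs in }B\text{ tends to the product law with weights }\propto e^{\pm b}.\tag{14}$$
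We show that this is impossible for large $n$.

*Antipersistent case.* Put $\Sigma=\sum_{j\in B}Y_j$, and suppose $\nu[\Sigma]\le0$. By Lemma 1(a),
$$\nu(\Sigma\ge\delta n)\le\exp(-\delta^2n^{2-2H}/2).$$
Given the other coordinates, $(Y_j)_{j\in B}$ is Gaussian, and its precision matrix has diagonal entries at most $C_0$. By Hadamard's inequality its density is at most $C^n$. The simplex $\{y_j>0,\ \sum y_j<\delta n\}$ has volume at most $(e\delta)^n$. Hence
$$\nu(Y_j>0\text{ for all }j\in B)\le\exp(-\delta^2n^{2-2H}/2)+(C\delta)^n .$$
If $\nu[\Sigma]>0$, the same bound holds for the all-negative subword.

Under (14), both subwords have limiting probability at least $q^n$, where $q=(1+e^{2|b|})^{-1}$. Choose $C\delta<q/2$ and then $n$ large. Since $2-2H>1$, we reach a contradiction. Thus $\sigma,\sigma'>0$.

*Persistent case.* Take $b=0$, and put $\Sigma=\sum_{j\in B}\operatorname{sign}Y_j$ and $W=\sum_{j\in B}Z_j$. The coordinates in $B$ are unconstrained, so integration by parts gives
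$$\nu[W^2]=\|1_B\|_Q^2\le Cn^{2-2H},\qquad \nu[\Sigma W]=2\sum_{j\in B}e^{-V_j(0)},$$
where $e^{-V_j}$ is now the density of $Y_j$ under $\nu$.

By (14), both signs of $Y_j$ eventually have probability above $1/4$. By (9) and Chebyshev's inequality, the mode of $Y_j$ lies in $[-2,2]$. Lemma 1(b) then gives $e^{-V_j(0)}\ge(2\pi)^{-1/2}e^{-2C_0}$. By Cauchy–Schwarz, $\nu[\Sigma^2]\ge cn^{2H}$.

But (14) implies $\nu[\Sigma^2]\to n$, which is a contradiction for large $n$. Thus $\sigma>0$. The inequality $\sigma'\ge\sigma$ is part of Theorem 2(a), whose proof does not use positivity. This completes the proof of Theorem 1. ∎

### 3.5 The conjectured law

Theorem 1 rules out $\zeta=|2H-1|$ and $\zeta'=|2H-1|$ for long words. A coarser reading of the conjecture, which ignores subexponential factors, fails as well.

Suppose that $\log f(R)=\text{const}_m-\zeta\log R+o(m)$ uniformly in $R$, with $0\le\zeta<1$. By normalization, the $2^{(1-\delta)m}$ most frequent words have total frequency $2^{-(1-\zeta)\delta m+o(m)}$. For $H\ne1/2$, however, the letters form an ergodic sequence that is not a fair coin, so its entropy rate is below $\log2$. By the Shannon–McMillan theorem that total frequency tends to $1$ for small $\delta$, a contradiction.

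The dependence on $H$ near $1/2$ can also be computed at fixed $m$. Put
$$\gamma(k)=\tfrac12\big[(k+1)\log(k+1)-2k\log k+(k-1)\log(k-1)\big],\qquad 0\log0=0 .$$

**Proposition 3.** *Let $a=0$ and fix $m$. As $H\to1/2$ from above or below, $\zeta_m=\zeta_m'=z_m^\pm|2H-1|+O((2H-1)^2)$, where*
$$\lim_{m\to\infty}\frac{z_m^\pm}{\sqrt m}=\frac{2K}\pi\Big(\sum_{k\ge1}\gamma(k)^2\Big)^{1/2}\approx0.46 .$$

*Proof.* We have $\rho(k)=(2H-1)\gamma(k)+O((2H-1)^2)$ for $k\ge1$. At $\Gamma=\mathrm{Id}$, the derivative of $f(w)$ with respect to the covariance of $X_j$ and $X_k$ is $2^{-m}(2/\pi)w_jw_k$. Hence
$$F=-m\log2+(2H-1)\Lambda_m+O((2H-1)^2),\qquad \Lambda_m=\frac2\pi\sum_{j<k}\gamma(k-j)w_jw_k .$$
The fitted exponent is a Lipschitz, positively homogeneous function of the log-frequencies, and it ignores additive constants. So $z_m^\pm$ is the exponent fitted to the sorted values of $\pm\Lambda_m$.

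The terms with $k-j>n$ have variance at most $m\sum_{k>n}\gamma(k)^2$, and $\gamma(k)\sim1/(2k)$. The remaining sum obeys the central limit theorem for finitely dependent sequences. Thus $\Lambda_m/\sqrt m$ converges in $W_2$ to $N(0,4\pi^{-2}\sum_k\gamma(k)^2)$, and we conclude as in Section 3.3. ∎

## 4 Zipf Analysis of Fractional Brownian Motion + Linear Trend

We now vary the slope $a$, measured in standard deviations of one increment. Note that $|\beta(a)|\sim a^2/4$ as $|a|\to\infty$.

**Theorem 2.**

(a) *If $H>1/2$, then for every $a$*
$$\sigma(H,a)=\sigma(H,0),\qquad \sigma'(H,a)^2=\sigma(H,0)^2+\beta(a)^2 .$$

(b) *If $H<1/2$ and $|a|\ge2$, then*
$$\sigma(H,a)\ge\tfrac9{16}a^2-1,\qquad \sigma'(H,a)\ge\tfrac9{16}a^2-1-|\beta(a)| .$$

*In particular, as $|a|\to\infty$, $\sigma'/a^2\to\frac14$ for every persistent signal, whereas $\liminf\sigma'/a^2\ge\frac5{16}$ for every antipersistent signal.*

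*Proof.* (a) Let a superscript $0$ denote the model without trend. The logarithm of $d\mu/d\mu^0$ is $aY\cdot Q\mathbf 1$ plus a constant. Applying Lemma 1(a) in both directions gives
$$\|u-u^0\|_Q^2\le\mathrm{KL}(\mu|\mu^0)+\mathrm{KL}(\mu^0|\mu)=a(u-u^0)\cdot Q\mathbf 1 .$$
So $\|u-u^0\|_Q\le|a|\,\|\mathbf 1\|_Q$. Since $\varphi-\varphi^0=Q(u-u^0-a\mathbf 1)$, (3) yields for every word
$$\sum_i(\omega_i-\omega_i^0)^2\le Cm^{2-2H}=o(m).$$
As at the start of the proof of Proposition 2, this implies $\mathcal D(F-F^0)=o(m)$. By (1), $\mathrm{Var}(F-F^0)=o(m)$, which proves the first identity.

The function $F^0$ is even under $w\mapsto-w$, so it is uncorrelated with $\sum_iw_i$. This proves the second identity.

(b) By symmetry take $a\ge2$. Fix $i$, and let $\nu$ be the law of $Y$ given all letters except the $i$-th. In this part $u$ and $\varphi$ refer to $\nu$, and sums over sites run over $I$. By (4),
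$$u_j=a+\varphi_j-\sum_{k\ne j}c_{jk}\varphi_k .\tag{15}$$

If $\varphi$ has a positive maximum at $j$, then (15) gives $u_j\ge a$, and Lemma 1(c) gives $\varphi_j\le1/a$. Thus $\varphi_j\le1/a$ at every site. If $k\neq i$ and $w_k=-1$, then $u_k\le0$, and (15) gives $\varphi_k\le-a+1/a$. Since $\varphi_i=0$, it follows that
$$u_i\ge a-\frac1a+a\sum_{k\ne i}c_{ik}1_{\{w_k=-1\}}\ge\frac32 .$$

By Lemma 1(a), $\nu(Y_i<0)\le e^{-u_i^2/2}$. Therefore
$$2\,\partial_iF=\log\frac{\nu(Y_i>0)}{\nu(Y_i<0)}\ge\frac{u_i^2}2+\log(1-e^{-9/8})\ge\frac{u_i^2}2-\frac25 .$$
Now average over the word and over $i$. We have $\sum_i\sum_{k\ne i}c_{ik}=m-m^{2H}$, so Jensen's inequality gives
$$\liminf_m\frac1m\sum_i\mathbb E\,\partial_iF\ge\frac14\Big(\frac{3a}2-\frac1a\Big)^2-\frac15\ge\frac9{16}a^2-1 .$$
The first inequality in (1) and Cauchy–Schwarz give the bound on $\sigma$. The bound on $\sigma'$ follows because $\partial_i\log(f/f')=\partial_iF-\beta$. ∎

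Part (a) has a simple origin. A persistent signal can imitate a trend over $m$ steps at a cost of order $m^{2-2H}$ in log-probability, the capacity effect familiar from [10,11]. The response of $\zeta'$ to the trend then comes, to leading order, entirely from the divisor $f'$. An antipersistent signal has no such cheap fluctuation.

## 5 Conclusions

For every $H\ne1/2$, the Zipf plot of long FBM words has the universal shape (6), and its fitted slope grows like $\sqrt m$. This establishes a power-law dependence on $m$, as suggested in [4], and identifies the power as $1/2$. The plot does not straighten: by (6), the squared correlation coefficient of the fit tends to $K^2\approx0.82$.

At fixed $m$, the exponent is proportional to $|2H-1|$ to first order on each side of $H=1/2$. The coefficient is asymptotically $0.46\sqrt m$, an expression that passes through $1$ near $m=5$. This suggests why the conjecture appears to hold for short words and nearly Brownian signals.

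For long words, a trend leaves the raw exponent of a persistent signal unchanged to leading order. A strong trend raises both exponents of an antipersistent signal above those of any given persistent one. This reverses the ordering reported in [4]. It does not contradict those measurements, which concern $m\le8$ and finite records rescaled by their extreme values.

The results here concern exact FBM, with the record length sent to infinity before $m$, and fits that give each rank equal weight. A closed form for $\sigma(H,0)$ remains open, as does the response of antipersistent signals to weak trends. Larger alphabets and records of length comparable to $2^m$ are natural next cases.

## References

1. G. K. Zipf, *Human Behavior and the Principle of Least Effort* (Addison-Wesley, 1949).
2. A. Czirók, R. N. Mantegna, S. Havlin and H. E. Stanley, Phys. Rev. E **52**, 446 (1995).
3. G. Troll and P. beim Graben, Phys. Rev. E **57**, 1347 (1998).
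4. Ph. Bronlet and M. Ausloos, arXiv:cond-mat/0209306 (2002).
5. A. H. Darooneh and B. Rahmani, Eur. Phys. J. B **70**, 287 (2009).
6. R. Perline, Phys. Rev. E **54**, 220 (1996).
7. K. E. Kechedzhi, O. V. Usatenko and V. A. Yampol'skii, Phys. Rev. E **72**, 046138 (2005).
8. M. Abadi, J.-R. Chazottes, F. Redig and E. Verbitskiy, arXiv:math/0310355 (2003).
9. A. C. D. van Enter, R. Fernández and A. D. Sokal, J. Stat. Phys. **72**, 879 (1993).
10. A. Dembo and S. Mukherjee, Probab. Theory Relat. Fields **169**, 1007 (2017).
11. N. Feldheim, O. Feldheim and S. Muirhead, arXiv:2605.20587 (2026).
12. M. D. Penrose, Ann. Probab. **29**, 1515 (2001).
13. S. Chatterjee, arXiv:1710.09013 (2017).
14. J. Beran, *Statistics for Long-Memory Processes* (Chapman & Hall, 1994).
15. A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
16. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
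17. S. G. Bobkov and M. Ledoux, Geom. Funct. Anal. **10**, 1028 (2000).
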